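\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\dd}{\partial_z\partial_{\bar z}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\mbd}{\mathbb{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{SU(1,2) limiting configurations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(F,\beta,\gamma)$ be a stable SU(1,2) Higgs bundle on a compact Riemann surface whose quadratic differential has simple zeros. Na proved by gluing that the normalized harmonic metrics of $(F,t\beta,t\gamma)$ converge away from the zeros to a decoupled solution with explicit parabolic weights, at the rate $1/\log t$ in every $C^m$ norm. We give a short proof of this theorem, including the rate. One explicit barrier shows that the curvature concentrates at the zeros. Green's formula and the three circles theorem then determine the weights. No local model solution, approximate solution or linearized operator is used.
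\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(E,\Phi)$ be a stable SL$(n,\mathbb{C})$-Higgs bundle on a compact connected Riemann surface $X$ of genus $g\ge2$ with canonical bundle $K$. By the theorem of Hitchin \cite{Hit87} and Simpson \cite{Sim88}, for each $t>0$ there is exactly one Hermitian metric $h$ on $E$ of determinant one such that
\begin{equation}\label{eq:hitchin}
F_{\nabla_h}+t^2[\Phi\wedge\Phi^{\ast_h}]=0\,.
\end{equation}
The behavior of this metric as $t\to\infty$ describes the ends of the Hitchin moduli space.

Mazzeo, Swoboda, Wei\ss{} and Witt \cite{MSWW16} treated rank two with smooth spectral curve. There the metrics converge, off a finite set, to a \emph{limiting configuration}, for which the two terms of \eqref{eq:hitchin} vanish separately. Mochizuki \cite{Moc16} proved asymptotic decoupling for generically regular semisimple Higgs fields of any rank, and determined the parabolic weights of the limit in rank two. Convergence theorems in higher rank are due to Collier and Li \cite{CL17}, Fredrickson \cite{Fre18}, and Mochizuki and Szab\'o \cite{MS23}. Na \cite{Na23} treated the group SU(1,2). Here the spectral curve is reducible, and the weights of the limit depend on global data. The purpose of this article is to give a simpler proof of Na's theorem.

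An SU(1,2) Higgs bundle consists of a holomorphic bundle $F$ of rank two and holomorphic maps $\beta:F\to LK$ and $\gamma:L\to F\otimes K$, where $L=\det F^\ast$. It is called stable if
\[
E=L\oplus F,\qquad \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}
\]
is stable. We assume throughout that this is the case, and that $q=\beta\circ\gamma\in H^0(X,K^2)$ has simple zeros $D=\{p_1,\dots,p_{4g-4}\}$. Then $\beta$ and $\gamma$ have no common zero. So $D$ is the disjoint union of the zero set $D_\beta$ of $\beta$, the zero set $D_\gamma$ of $\gamma$, and a remaining set $D_r$. Let $d_\beta,d_\gamma,d_r$ be their cardinalities and let $d=\deg L$. Stability forces $d_r>0$ (Lemma \ref{lem:stab}). Define weights, with sum $-d$, by
\begin{equation}\label{eq:weights}
\lam_{\infty,j}=\begin{cases}
-1/4 & p_j\in D_\beta\\
1/4 & p_j\in D_\gamma\\
\lam_c & p_j\in D_r
\end{cases}
\qquad\text{where}\quad \lam_c=\frac{1}{d_r}\Bigl(\frac{d_\beta-d_\gamma}{4}-d\Bigr)\,.
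\end{equation}

Fix $x_0\in X-D$ and a nonzero $v_0\in L|_{x_0}$. Let $h_{L,\infty}$ be the harmonic metric on $L$ adapted to these weights in which $v_0$ has length one. This means that it is flat on $X-D$ and that $\log|s|_{h_{L,\infty}}=\lam_{\infty,j}\log|z|+O(1)$ for a holomorphic frame $s$ and a coordinate $z$ centered at $p_j$. Let $h_K$ be the metric on $K|_{X-D}$ for which $q$ has length one. The Hecke modification of \cite{Na21},
\[
\iota:F\longrightarrow L^{-2}K\oplus LK,\qquad \iota(f)=\bigl(f\wedge\gamma,\ \beta(f)\bigr)\,,
\]
has determinant $q$, and we use it to identify the two bundles over $X-D$.

The solution of \eqref{eq:hitchin} has the form $h_{L,t}\oplus h_t$, where $h_t$ is a metric on $F$ and $h_{L,t}=(\det h_t)^{-1}$. On $F|_{X-D}$ set
\[
h_\infty=h_{L,\infty}^{-2}h_K\oplus h_{L,\infty}h_K,\qquad
\widetilde h_t=\diag(\tau_t^2,\tau_t^{-1})^\ast h_t,\qquad \tau_t=|v_0|_{h_{L,t}}\,.
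\]

\begin{thm}[Na {\cite[Theorem 1.1 and \S4.5]{Na23}}]\label{thm:main}
Write $\widetilde h_t=h_\infty(\psi_t\,\cdot\,,\cdot)$. For every compact set $X_0\subset X-D$ and every $m\ge0$ there is $C>0$ such that, for all large $t$,
\[
\|\psi_t-\mathrm{Id}\|_{C^m(X_0)}\le\frac{C}{\log t}\,.
\]
The same holds if $h_t$ is instead normalized by the constant positive diagonal automorphism that gives $(v_0^{-2}\sqrt{q(x_0)},0)$ and $(0,v_0\sqrt{q(x_0)})$ length one.
\end{thm}

In the statements of \cite{Na23} the values $\pm1/4$ are printed the other way round, which corresponds to interchanging the names $\beta$ and $\gamma$. With the definition in \cite[\S2.1]{Na23}, which is ours, the signs are those of \eqref{eq:weights}. They agree with the ones at the beginning of \cite[\S3.2]{Na23}.

The proof in \cite{Na23}, the only earlier one we know of, constructs $h_t$ by gluing. Local models are obtained from Painlev\'e III and from the wild harmonic bundles of Biquard and Boalch \cite{BB04}. Their subleading coefficient is shown to be continuous in the weight, and Brouwer's theorem supplies $t$-dependent weights for which the pieces match. The glued metric is then corrected by a contraction argument, which needs lower bounds for a degenerating linearized operator.

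We estimate $h_t$ directly, through the three functions $|\beta|^2$, $|\gamma|^2$ and $|s|^2$. There are three steps. First, the larger of $|\beta|^2$ and $|\gamma|^2$ is a subsolution of one scalar equation. An explicit supersolution shows that the curvature of $L$ concentrates at scale $t^{-2/3}$ around $D$. Let $\lam_j(t)$ be its suitably normalized mass near $p_j$. Second, the three circles theorem shows that $\lam_j(t)$ is close to $-1/4$ when the ratio $|\beta|/|\gamma|$ at $p_j$ is small, and close to $1/4$ when it is large. This settles $D_\beta$ and $D_\gamma$. Third, Green's formula shows that on $D_r$ this ratio is comparable to $t^{-2\lam_j(t)}$ times a factor independent of $j$. By stability and the second step, the ratio is bounded below where $\lam_j(t)$ is largest and bounded above where it is smallest. Hence the masses on $D_r$ agree up to $O(1/\log t)$.

The first step follows a familiar method. It goes back to Ahlfors \cite{Ahl38}, and it underlies Simpson's main estimate \cite{Sim90} and the decoupling estimates of \cite{Moc16,SS25}. The scalar equation is the Bochner equation for harmonic maps of surfaces, whose high energy behavior was studied by Wolf \cite{Wol89} and Minsky \cite{Min92}. Deroin and Tholozan \cite{DT16} use a similar comparison for negatively curved targets, and \cite{CL17,DL20} apply the maximum principle to cyclic Higgs bundles. The idea that the weights are fixed by balancing powers of $t$ at the different zeros is from \cite{Moc16,Na23}. Our relation \eqref{eq:balance} is a form of Na's matching condition with a bounded error. The new point is that this error is harmless, and that the three circles argument provides all the local information that is needed.

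Apart from the Hitchin--Simpson theorem we use only textbook analysis, and no result of \cite{Na23} is assumed. The gluing construction also approximates $h_t$ on all of $X$ up to an exponentially small error. That is not part of Theorem \ref{thm:main}, and we do not reprove it.

In \S\ref{sec:prelim} we fix notation and derive the scalar relations. In \S\ref{sec:estimates} we prove the a priori estimates. In \S\ref{sec:proof} we deduce the convergence of the weights and then of the metrics.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $t$ is large and
\[
\eps=t^{-2/3},\qquad T=\log(1/\eps)=\tfrac23\log t\,.
\]
Positive constants $C$, $c$, and the constants implied by $O(\cdot)$ and $\asymp$, are independent of $t$. We fix a smooth conformal metric on $X$, written locally as $\sigma|dz|^2$, with area measure $dA$. We also fix disjoint closed coordinate disks $\mbd_j=\{|z|\le1\}$ centered at the points $p_j$, and a holomorphic frame $s$ of $L$ near each of them.

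\subsection{Stability}

Once $h_t$ is known to exist, stability enters only through the following inequality, which is also implicit in \cite{Na23}.

\begin{lem}\label{lem:stab}
We have $d_r>0$ and $|\lam_c|<1/4$.
\end{lem}

\begin{proof}
The image of $\beta$ is $LK(-D_\beta)$, and the saturated image of $\gamma$ in $F$ is $LK^{-1}(D_\gamma)$. So the $\Phi$-invariant subbundles $\ker\beta$ and $L\oplus LK^{-1}(D_\gamma)$ have degrees
\[
n_1=-2d-(2g-2)+d_\beta,\qquad n_2=2d-(2g-2)+d_\gamma\,.
\]
Both are negative by stability. Now $d_r=-n_1-n_2$ and $4d_r\lam_c=n_1-n_2$.
\end{proof}

\subsection{Local form of the Hecke modification}
\label{sec:hecke}

Let $z$ be any local coordinate and $s$ any local holomorphic frame of $L$. Write $\beta=\beta_0\,dz$, $\gamma=\gamma_0\,dz$ and $q=q_0\,dz^2$. With norms taken in $h_t$ and $h_{L,t}$, put
\[
a=|\gamma_0|^2,\qquad b=|\beta_0|^2,\qquad k=|s|^2\,.
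\]
The quotients $a/\sigma$, $b/\sigma$ and $\rho=|q_0|/\sigma$ are functions on $X$. The function $\rho^2$ is smooth, and $\rho\asymp\dist(\cdot,D)$.

Since $s$ is a volume form on $F$, there are local holomorphic sections $e_1,e_2$ of $F$ with
\[
\beta_0(f)=s(e_1\wedge f)\,s,\qquad \gamma_0(s)=e_2\,.
\]
They satisfy $s(e_1\wedge e_2)=q_0$ and
\begin{equation}\label{eq:iota}
\iota(e_1)=(q_0s^{-2}dz,\,0),\qquad \iota(e_2)=(0,\,q_0s\,dz)\,.
\end{equation}
We have $|\beta_0(f)|=k\,|e_1\wedge f|$ and $|e_1\wedge e_2|^2=|q_0|^2/k$. Hence
\begin{equation}\label{eq:gram}
|e_1|^2=bk^{-2},\qquad |e_2|^2=ak,\qquad |h_t(e_1,e_2)|^2=\frac{ab-|q_0|^2}{k}\,.
\end{equation}
In particular $ab\ge|q_0|^2$.

\subsection{SU(1,2) Hitchin equation}

The automorphism $1_L\oplus(-1_F)$ conjugates $\Phi$ to $-\Phi$. By uniqueness it preserves the solution of \eqref{eq:hitchin}, which therefore splits as $h_{L,t}\oplus h_t$. If $H$ is the matrix of $h_t$ in a holomorphic frame, the equation reads
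\begin{equation}\label{eq:local}
\pd_{\bar z}(H^{-1}\pd_zH)=t^2(\gamma_0\gamma_0^\ast-\beta_0^\ast\beta_0)\,,
\end{equation}
with adjoints taken in $h_t$ and $h_{L,t}$. Curvature decreases in holomorphic subbundles, so a nowhere vanishing local holomorphic section $f$ of $F$ satisfies
\begin{equation}\label{eq:section}
\dd\log|f|^2\ \ge\ t^2\,\frac{|\gamma_0^\ast f|^2-|\beta_0f|^2}{|f|^2}\ \ge\ -t^2b\,.
\end{equation}

\begin{lem}\label{lem:scalar}
Wherever the logarithms are finite,
\begin{align}
\dd\log k&=t^2(b-a)\,,\label{eq:k}\\
\dd\log(ak^{2})&\ge t^2\bigl(b-|q_0|^2/a\bigr)\ge0\,,\label{eq:a}\\
\dd\log(bk^{-2})&\ge t^2\bigl(a-|q_0|^2/b\bigr)\ge0\,.\label{eq:b}
\end{align}
\end{lem}

\begin{proof}
The trace of \eqref{eq:local} is \eqref{eq:k}. Note that $|\gamma_0^\ast f|^2=|h_t(f,e_2)|^2/k$, $\beta_0e_1=0$ and $\beta_0e_2=q_0s$. By \eqref{eq:gram}, the case $f=e_1$ of \eqref{eq:section} is \eqref{eq:b}. The case $f=e_2$ is $\dd\log(ak)\ge t^2(a-|q_0|^2/a)$, and adding \eqref{eq:k} gives \eqref{eq:a}.
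\end{proof}

The dual $(F^\ast,\gamma^T,\beta^T)$ is again a stable SU(1,2) Higgs bundle with quadratic differential $q$, and its harmonic metrics are the duals of the $h_t$. Passing to it interchanges $a$ with $b$ and replaces $k$ by $k^{-1}$. We refer to this symmetry as \emph{duality}.

\subsection{Green's function}

We recall the standard properties of the Green's function $G(x,y)$ of $X$ (see \cite[Chapter 4]{Aub98}). It is smooth off the diagonal, and in our normalization $G(x,y)-2\log\dist(x,y)$ is bounded. If $\nu$ is a finite signed measure of total mass zero, then the solutions $u\in L^1(X)$ of $\frac{i}{2\pi}\pd\bar\pd u=\nu$ are $u=\int_XG(\cdot,y)\,d\nu(y)+\text{const}$.

For any smooth metric on $L$, the form $\frac{i}{2\pi}\pd\bar\pd\log|s|^2$ is globally defined and has integral $-d$. For $h_{L,t}$ it is, by \eqref{eq:k},
\begin{equation}\label{eq:mu}
\mu_t=\frac{t^2(b-a)}{\pi\sigma}\,dA\,.
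\end{equation}
The conditions on $h_{L,\infty}$ say that the corresponding current is $\sum_j\lam_{\infty,j}\delta_{p_j}$, which also has mass $-d$. So $h_{L,\infty}$ exists and is unique, and there are constants $\eta_t$ with
\begin{equation}\label{eq:green}
\log\frac{h_{L,t}}{h_{L,\infty}}=\eta_t+U_t-\sum_j\lam_{\infty,j}G(\cdot,p_j),\qquad U_t=\int_XG(\cdot,y)\,d\mu_t(y)\,.
\end{equation}
We will not need a bound on $\eta_t$.

\section{A priori estimates}
\label{sec:estimates}

In \S\ref{sec:barrier} we show that $\mu_t$ concentrates at $D$. In \S\ref{sec:potential} we express $h_{L,t}$ in terms of the masses
\[
\lam_j(t)=\mu_t(\mbd_j)\,.
\]
In \S\ref{sec:circles} we bound $\lam_j(t)$ in terms of the values of $a$ and $b$ at $p_j$.

\subsection{A global barrier}
\label{sec:barrier}

\begin{prop}\label{prop:barrier}
On all of $X$,
\[
\bigl|a-|q_0|\bigr|+\bigl|b-|q_0|\bigr|\le C\sigma\,\eps\,e^{-\rho/\eps}\,.
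\]
\end{prop}

\begin{proof}
For a constant $A>0$ to be chosen, put
\[
w=\sqrt{|q_0|^2+e^{\phi}},\qquad \phi=\log(A\sigma^2\eps^2)-\eps^{-1}\sqrt{\eps^2+\rho^2}\,.
\]
Then $w/\sigma$ is a smooth positive function on $X$, and
\[
w\ge B\sigma\eps,\qquad\text{where}\quad B^2=\inf_{x\ge0}\bigl(x^2+Ae^{-\sqrt{1+x^2}}\bigr)\,.
\]
As $A\to\infty$ we have $B\to\infty$, and we assume $B\ge1$. Work in finitely many compact coordinate disks covering $X$. Since $|\pd_z\rho^2|\le C\rho$, we have $|\pd_z\phi|\le C\eps^{-1}$ and $|\dd\phi|\le C\eps^{-2}$. Using $|q_0|\le w$ and $w\ge B\sigma\eps$, we get
\[
\dd\log w=\frac{e^\phi}{2w^2}\Bigl(\dd\phi+\frac{|\pd_zq_0-q_0\pd_z\phi|^2}{w^2}\Bigr)
\le\frac{Ce^\phi}{\eps^2w^2}\le\frac{C'}{B\eps^3}\,\frac{e^\phi}{w}\,,
\]
with $C'$ independent of $A$ and $t$. Fix $A$ so that $B\ge C'$. As $\eps^{-3}=t^2$, this gives
\begin{equation}\label{eq:super}
\dd\log w\le t^2\bigl(w-|q_0|^2/w\bigr)\,.
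\end{equation}

Let $x$ be a point where $\max(a,b)/w$ attains its maximum on $X$. By duality we may assume $a(x)\ge b(x)$. Then $a(x)>0$, and $x$ is a maximum point of $a/w$. By \eqref{eq:k} and \eqref{eq:a}, at $x$ we have
\[
\dd\log w\ge\dd\log a\ge t^2\bigl(2a-b-|q_0|^2/a\bigr)\ge t^2\bigl(a-|q_0|^2/a\bigr)\,.
\]
The function $y\mapsto y-|q_0|^2/y$ is strictly increasing for $y>0$, so \eqref{eq:super} gives $a(x)\le w(x)$. Thus $a,b\le w$ everywhere. Since $ab\ge|q_0|^2$, the numbers $a$, $b$ and $|q_0|$ all lie in $[\,|q_0|^2/w,\,w\,]$. This interval has length $e^\phi/w\le(A/B)\,\sigma\eps\,e^{-\rho/\eps}$.
\end{proof}

\subsection{Asymptotics of the metric on \texorpdfstring{$L$}{L}}
\label{sec:potential}

\begin{lem}\label{lem:potential}
The masses $\lam_j(t)$ are bounded, and $\sum_j\lam_j(t)=-d+O(\eps)$. Uniformly on each compact set $X_0\subset X-D$,
\begin{equation}\label{eq:outer}
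\log\frac{h_{L,t}}{h_{L,\infty}}=\eta_t+\sum_j\bigl(\lam_j(t)-\lam_{\infty,j}\bigr)G(\cdot,p_j)+O(\eps)\,.
\end{equation}
On $\mbd_j$ we have
\begin{equation}\label{eq:inner}
\log k=\begin{cases}
\eta_t+O(1) & |z|=1\\
\eta_t-2\lam_j(t)\,T+O(1) & |z|\le\eps\,.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:mu} and Proposition \ref{prop:barrier},
\begin{equation}\label{eq:density}
|\mu_t|\le C\eps^{-2}e^{-c\dist(\cdot,D)/\eps}\,dA\,.
\end{equation}
So $|\mu_t|(X)=O(1)$ and $\int_X\dist(\cdot,D)\,d|\mu_t|=O(\eps)$, and the density of $\mu_t$ is $O(\eps)$ outside any fixed neighborhood of $D$. The first assertion follows.

Choose smaller closed disks about the $p_j$ that do not meet $X_0$, and let $x\in X_0$. The complement of these disks contributes $O(\eps)$ to each $\lam_j(t)$. It also contributes $O(\eps)$ to $U_t(x)$, because $G(x,\cdot)$ is bounded in $L^1$. On the disk about $p_j$ we have $|G(x,y)-G(x,p_j)|\le C\dist(y,p_j)$. Hence
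\[
U_t=\sum_j\lam_j(t)\,G(\cdot,p_j)+O(\eps)\quad\text{on }X_0\,,
\]
and \eqref{eq:outer} follows from \eqref{eq:green}. Taking $X_0=\pd\mbd_j$ gives the first case of \eqref{eq:inner}.

The function $\log|s|^2_{h_{L,\infty}}-\sum_i\lam_{\infty,i}G(\cdot,p_i)$ is bounded on $\mbd_j$, so $\log k=\eta_t+U_t+O(1)$ there by \eqref{eq:green}. For $|z|\le\eps$,
\[
U_t(z)=2\int_{\mbd_j}\log|z-y|\,d\mu_t(y)+O(1)
=-2\lam_j(t)\,T+2\int_{\mbd_j}\log\frac{|z-y|}{\eps}\,d\mu_t(y)+O(1)\,.
\]
Substitute $y=\eps y'$ and use \eqref{eq:density}. The last integral is then at most a constant times the integral of $\bigl|\log|z/\eps-y'|\bigr|\,e^{-c|y'|}$ over $y'\in\mathbb{C}$ in absolute value, and this is bounded for $|z/\eps|\le1$.
\end{proof}

\subsection{Three circles}
\label{sec:circles}

Since $\beta$ and $\gamma$ have no common zero, we may define
\[
\ell_j(t)=\log\frac{b(p_j)}{a(p_j)}\in[-\infty,\infty]\,.
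\]
It equals $-\infty$ on $D_\beta$ and $+\infty$ on $D_\gamma$. At a point of $D_r$ we have $e_1\wedge e_2=0$, so $e_1(p_j)=\xi e_2(p_j)$ with $\xi\ne0$ independent of $t$. There \eqref{eq:gram} gives $b/a=|\xi|^2k^3$, and \eqref{eq:inner} yields
\begin{equation}\label{eq:balance}
\ell_j(t)=3\eta_t-6\lam_j(t)\,T+O(1)\qquad(p_j\in D_r)\,.
\end{equation}

The next result treats the three types of zeros at once. We use the three circles theorem in the following form: if $u\not\equiv-\infty$ is subharmonic on a disk centered at $0$, then $\max_{|z|=r}u$ is a nondecreasing convex function of $\log r$ \cite[\S2.6]{Ran95}.

\begin{prop}\label{prop:circles}
There is $C_0>0$ such that for all $j$, all large $t$ and all $\Lambda>0$:
\begin{enumerate}
\item $|\lam_j(t)|\le 1/4+C_0/T$;
\item if $\ell_j(t)\le-\Lambda$, then $\lam_j(t)\le-1/4+C_0/T+C_0/\Lambda$;
\item if $\ell_j(t)\ge\Lambda$, then $\lam_j(t)\ge1/4-C_0/T-C_0/\Lambda$.
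\end{enumerate}
\end{prop}

\begin{proof}
Duality changes the signs of $\lam_j(t)$ and $\ell_j(t)$. So it suffices to prove (2) and the upper bound for $\lam_j(t)$ in (1). The constants below are independent of $\Lambda$.

By \eqref{eq:b}, the function $\log|e_1|^2=\log(bk^{-2})$ is subharmonic near $\mbd_j$, with the value $-\infty$ allowed at $0$. Let $M(r)$ be its maximum on $|z|=r$, and let $\kappa=k(0)$. By Proposition \ref{prop:barrier} and \eqref{eq:inner},
\begin{equation}\label{eq:core}
a,b\le C\eps\quad\text{and}\quad k\asymp\kappa\qquad\text{on }|z|\le\eps\,.
\end{equation}
Since $ab\ge|q_0|^2\asymp|z|^2$, we have $b\asymp\eps$ on $|z|=\eps$. Proposition \ref{prop:barrier} also gives $b\asymp1$ on $|z|=1$. Therefore $M(\eps)=\log(\eps\kappa^{-2})+O(1)$, and by \eqref{eq:inner}
\begin{equation}\label{eq:slope}
\frac{M(1)-M(\eps)}{T}=1-4\lam_j(t)+O(1/T)\,.
\end{equation}
The left side is nonnegative, so $\lam_j(t)\le1/4+C/T$.

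Now suppose $\ell_j(t)\le-\Lambda$, and put $\delta=e^{-\Lambda/2}$. Then $e_2(0)\neq0$, and $e_1(0)=\xi e_2(0)$ with $|\xi|^2\le\delta^2\kappa^{-3}$ by \eqref{eq:gram}. Write
\[
e_1=\xi e_2+zf\,.
\]
The section $f$ is holomorphic, and it has no zero because $s(f\wedge e_2)=q_0/z$. By \eqref{eq:gram} and \eqref{eq:core},
\[
|e_1|^2\le C\eps\kappa^{-2},\qquad|\xi e_2|^2\le C\delta^2\eps\kappa^{-2}\qquad\text{on }|z|\le\eps\,.
\]
Hence $|f|^2\le C\eps^{-1}\kappa^{-2}$ on $|z|=\eps$. On $|z|\le\eps$ we have $t^2b\le C\eps^{-2}$, so $\log|f|^2+C|z|^2/\eps^2$ is subharmonic there by \eqref{eq:section}. Thus the bound on $f$ holds on the whole disk $|z|\le\eps$, with a larger constant. On the circle $|z|=\delta\eps$ we conclude that
\[
|e_1|^2\le2|\xi e_2|^2+2|zf|^2\le C\delta^2\eps\kappa^{-2}\,.
\]
That is, $M(\delta\eps)\le M(\eps)-\Lambda+C$. Convexity at the radii $\delta\eps<\eps<1$ gives
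\[
\frac{M(1)-M(\eps)}{T}\ \ge\ \frac{M(\eps)-M(\delta\eps)}{\Lambda/2}\ \ge\ 2-\frac{2C}{\Lambda}\,.
\]
Together with \eqref{eq:slope} this proves (2).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Convergence of the weights}

\begin{prop}\label{prop:weights}
For every $j$ we have $\lam_j(t)=\lam_{\infty,j}+O(1/T)$.
\end{prop}

\begin{proof}
On $D_\beta$ and $D_\gamma$ this follows from Proposition \ref{prop:circles} by letting $\Lambda\to\infty$. Since $\sum_j\lam_j(t)=-d+O(\eps)$, the average of the masses over $D_r$ is then $\lam_c+O(1/T)$. It remains to show that these masses differ from one another by $O(1/T)$.

Given $t$, let $p_i$ and $p_j$ be points of $D_r$ where the mass is largest and smallest respectively. The number $\theta=\frac13(\frac14-|\lam_c|)$ is positive by Lemma \ref{lem:stab}. For large $t$ we have $C_0/T\le\theta$ and, by comparison with the average,
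\[
\lam_i(t)>-\tfrac14+2\theta,\qquad\lam_j(t)<\tfrac14-2\theta\,.
\]
Proposition \ref{prop:circles} with $\Lambda=C_0/\theta$ now shows that $\ell_i(t)>-\Lambda$ and $\ell_j(t)<\Lambda$. By \eqref{eq:balance},
\[
0\le6\bigl(\lam_i(t)-\lam_j(t)\bigr)T=\ell_j(t)-\ell_i(t)+O(1)\le2\Lambda+O(1)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first prove the estimate for $m=0$ and then pass to derivatives.

\medskip\noindent\emph{Uniform estimate.}
The function $u_t=\log(\tau_t^{-2}h_{L,t}/h_{L,\infty})$ vanishes at $x_0$. Subtract from \eqref{eq:outer} its value at $x_0$ and apply Proposition \ref{prop:weights}. This gives
\begin{equation}\label{eq:u}
u_t=O(1/T)\quad\text{uniformly on compact subsets of }X-D\,.
\end{equation}

The rest is local. Take a small disk with closure in $X-D$, a coordinate with $q=dz^2$, and a holomorphic frame $s$ of $L$ with $|s|_{h_{L,\infty}}=1$. Such a frame exists because $h_{L,\infty}$ is flat. By \eqref{eq:iota}, $(e_1,e_2)$ is a holomorphic $h_\infty$-unitary frame. In it, $\psi_t$ and $\widetilde h_t$ have the same matrix $H$.

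Replacing $s$ by $s/\tau_t$ in \S\ref{sec:hecke} replaces $(e_1,e_2)$ by $(\tau_t^2e_1,\tau_t^{-1}e_2)$ and $k$ by $e^{u_t}$, and leaves $a$ and $b$ unchanged. So $H$ is also the matrix of $h_t$ in this rescaled frame, and \eqref{eq:gram} gives
\begin{equation}\label{eq:H}
H_{11}=be^{-2u_t},\quad H_{22}=ae^{u_t},\quad|H_{12}|^2=(ab-1)e^{-u_t},\quad\det H=e^{-u_t}\,.
\end{equation}
Put $Y=H-\diag(e^{-2u_t},e^{u_t})$. By Proposition \ref{prop:barrier} and \eqref{eq:u},
\begin{equation}\label{eq:small}
|Y|+|a-1|+|b-1|\le Ce^{-c/\eps}\,.
\end{equation}
Hence $H=\mathrm{Id}+O(1/T)$. In particular $H$ and $H^{-1}$ are uniformly bounded.

\medskip\noindent\emph{Derivatives.}
We claim that, on smaller disks, each $C^m$ norm of $H$ is bounded by a power of $t$. In the rescaled frames $\beta_0=(0\ \ 1)$ and $\gamma_0=(0\ \ 1)^T$. With $\Gamma=H^{-1}\pd_zH$ and $\Pi=\diag(0,1)$, equation \eqref{eq:local} becomes
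\begin{equation}\label{eq:system}
\pd_zH=H\Gamma,\qquad\pd_{\bar z}\Gamma=t^2P(H),\qquad P(H)=(\det H)\,\Pi H-(\det H)^{-1}H^{-1}\Pi\,.
\end{equation}
The matrix $\pd_{\bar z}H$ is the conjugate transpose of $\pd_zH$. Therefore
\[
\dd\tr H=\tr\bigl((\pd_{\bar z}H)\Gamma\bigr)+t^2\tr\bigl(HP(H)\bigr)\ge c|\Gamma|^2-Ct^2\,.
\]
Integrating against a cutoff function gives $\|\Gamma\|_{L^2}\le Ct$ on a smaller disk. Since $|\pd_{\bar z}\Gamma|\le Ct^2$, the interior estimate for $\pd_{\bar z}$ gives $\|\Gamma\|_{C^{0,1/2}}\le Ct^2$, and then $\|H\|_{C^1}\le Ct^2$. Suppose $H$ and $\Gamma$ are polynomially bounded in $C^{n,1/2}$. Then \eqref{eq:system} and the Schauder estimate for $\pd_{\bar z}$ bound them polynomially in $C^{n+1,1/2}$ on a smaller disk. The claim follows by induction.

By \eqref{eq:H}, both $Y$ and $b-a$ are fixed smooth functions of the positive matrix $H$. So their $C^m$ norms also grow at most polynomially. The interpolation inequality $\|f\|_{C^m}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2m}}^{1/2}$ on a disk and \eqref{eq:small} now give, for every $m$,
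\[
\|Y\|_{C^m}+\|t^2(b-a)\|_{C^m}\le C_me^{-c'/\eps}
\]
with some $c'>0$. By \eqref{eq:k} we have $\dd u_t=t^2(b-a)$. The interior estimate for the Laplacian and \eqref{eq:u} then give $\|u_t\|_{C^m}=O(1/T)$ on a smaller disk. Hence $\|H-\mathrm{Id}\|_{C^m}=O(1/T)$ there. Finitely many such disks cover $X_0$, and $T=\frac23\log t$. This proves the first assertion.

For the second, take the disk about $x_0$ and choose $s$ with $s(x_0)=v_0$. Up to sign, the two vectors in the statement are $e_1(x_0)$ and $e_2(x_0)$. By \eqref{eq:H}, their squared $\widetilde h_t$-lengths are $b(x_0)$ and $a(x_0)$. So the two normalizations differ by the constant automorphism $\diag(b(x_0),a(x_0))^{-1/2}$. By \eqref{eq:small} this is $\mathrm{Id}+O(e^{-c/\eps})$, and the estimate is unaffected.\qed

\end{document}
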